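\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,cite}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Soli}{\mathscr{S}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\I}{\infty}
\newcommand{\lec}{\lesssim}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
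\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Dynamics below excited solitons]{A short proof of the global dynamics\\ below excited solitons\\ for the NLS with a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the radial cubic nonlinear Schr\"odinger equation (NLS) on $\R^3$, with a potential having one bound state. Nakanishi proved that solutions of small mass, with energy below that of the first excited solitons, either blow up or scatter to the ground states. We give a short proof under the same assumptions, with no profile decomposition and no linearized evolution. The virial identity provides one small weak limit of the solution, and a scalar integral inequality then keeps the $L^4$ norm small for all large times.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and motivation}
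For the radial focusing cubic NLS on $\R^3$, the solutions below the ground state were divided into scattering and blow-up by Holmer and Roudenko \cite{HR}, by the concentration compactness method of Kenig and Merle \cite{KM}. Dodson and Murphy \cite{DM} later found a much shorter proof of the scattering. They showed by a virial-Morawetz estimate that the solution tends to zero locally along a sequence of times, and applied a criterion of Tao \cite{T1}.

A potential with a negative eigenvalue creates small stable solitons, so that solutions need not decay locally. Gustafson, Nakanishi and Tsai \cite{GNT} proved that every small $H^1$ solution splits into such a soliton and a dispersive wave. Nakanishi \cite{N} treated radial solutions of small mass and large energy, up to the level of the first excited solitons. His result was extended slightly above that level in \cite{N2}, and a non-radial analogue was obtained by Masaki, Murphy and Segata \cite{MMS}. The proofs in \cite{N,MMS}, which are the only ones we know, rest on linear and nonlinear profile decompositions for the equation linearized around a time-dependent soliton. The purpose of this paper is to prove the main theorem of \cite{N} without them.

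\subsection{Setting and the main result}
The equation is
\begin{equation}\label{NLS}
 i\dot u+Hu=\sg|u|^2u,\qquad H:=-\De+V,\qquad u:\R^{1+3}\to\C,
\end{equation}
with $\sg=+$ (focusing) or $\sg=-$ (defocusing). Both $u$ and $V$ are radial, and $V$ satisfies the assumptions of \cite{N}, listed in Section \ref{ss:V}. In particular, $H$ has exactly one eigenvalue $e_0<0$ on radial functions. Let $\phi_0>0$ be its eigenfunction with $\|\phi_0\|_2=1$. The mass, the energy and the virial functional are
\begin{gather*}
 \bM(\fy):=\int\frac{|\fy|^2}{2}dx,\qquad
 \bE(\fy):=\int\frac{|\na\fy|^2+V|\fy|^2}{2}-\sg\frac{|\fy|^4}{4}\,dx,\\
 \bK_2(\fy):=\int|\na\fy|^2-\frac{rV_r|\fy|^2}{2}-\sg\frac{3|\fy|^4}{4}\,dx.
\end{gather*}
Let $\Soli$ be the set of solitons, that is, of $\fy\in H^1_r$ satisfying
\begin{equation}\label{sNLS}
 (H+\om)\fy=\sg|\fy|^2\fy
\end{equation}
for some $\om\in\R$. Then $e^{-it\om}\fy$ solves \eqref{NLS}. With $\inf\emptyset:=\I$, put
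\begin{align*}
 \sE_0(\mu)&:=\inf\{\bE(\fy)\mid\fy\in\Soli,\ \bM(\fy)=\mu\},\\
 \sE_1(\mu)&:=\inf\{\bE(\fy)\mid\fy\in\Soli,\ \bM(\fy)=\mu,\ \bE(\fy)>\sE_0(\mu)\}.
\end{align*}
The ground states form the set $\Soli_0:=\{\fy\in\Soli\mid\bE(\fy)=\sE_0(\bM(\fy))\}$. Finally, $\Phi[z]\approx z\phi_0$ denotes the branch of solitons bifurcating from $0$, where $z$ ranges over a small disk $D_b\subset\C$; see Section \ref{ss:small}.

\begin{thm}[{Nakanishi \cite[Theorem 1.1]{N}}]\label{main}
There is $\mu_\star>0$ with the following property. Let $u$ be the maximal solution of \eqref{NLS} with
\[
 u(0)\in H^1_r,\qquad \bM(u(0))\le\mu_\star,\qquad \bE(u(0))<\sE_1(\bM(u(0))).
\]
Then the condition
\begin{equation}\label{bup}
 \sg=+,\qquad \|\na u(t)\|_2>1,\qquad \bK_2(u(t))<0
\end{equation}
holds either at every time of existence or at none.
\begin{enumerate}
\item[(I)] If it holds, then the lifespan $(-T_-,T_+)$ is bounded, and both $\|\na u(t)\|_2$ and $\|u(t)\|_\I$ tend to $\I$ as $t\to\pm T_\pm$.
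\item[(II)] If it fails, then $u$ is global and scatters to $\Soli_0$. Namely, there are $z\in C^1(\R;D_b)$ and $u_\pm\in H^1_r$ such that $\Phi[z(t)]\in\Soli_0$, the limits $\lim_{t\to\pm\I}|z(t)|$ exist, and
\begin{equation}\label{scat}
 \lim_{t\to\pm\I}\|u(t)-\Phi[z(t)]-e^{-it\De}u_\pm\|_{H^1}=0.
\end{equation}
\end{enumerate}
\end{thm}

We will see that one can simply take $z(t)=(u(t)|\phi_0)$. The proof uses no result of \cite{N}, nor the small data theorem of \cite{GNT}. We quote only the local Cauchy theory, the free dispersive and Strichartz estimates, classical scattering theory on the half line, and the existence of the branch $\Phi$ which appears in the statement.

\subsection{Difficulties and ideas in the proof}
Two things obstruct the argument of \cite{DM}. The functional $\bK_2$ changes sign near the small solitons. Moreover, the smallness required in Tao's criterion depends on the $H^1$ norm of the solution, whereas the soliton that remains can have size $\sqrt{\mu_\star}$, and $\mu_\star$ must not depend on the energy. We get around both in three steps. Let $\mu=\bM(u)$.

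First, a bounded function cannot have a derivative that stays above a positive constant. For the localized virial, this gives times $t_n\to\I$ with $u(t_n)\weakto\fy$ and $\bK_2(\fy)\le0$. The energy constraint then forces $\|\fy\|_{H^1}\lec\sqrt\mu$ (Section \ref{s:scat}). No positive lower bound on $\bK_2$ is needed.

Second, $a(t):=\|u(t)\|_2+\|u(t)\|_4$ satisfies
\[
 a(t)\lec\sqrt\mu+o(1)+\int_0^tk(t-s)a(s)^3ds,\qquad k\in L^1(0,\I),
\]
with a constant independent of the energy. The soliton is not subtracted here; its whole effect is of size $\sqrt\mu$. The solution starting from $\fy$ stays small, so $a$ is small on long intervals after $t_n$. The inequality forgets the distant past, and hence $a(t)\lec\sqrt\mu$ for all large $t$ (Section \ref{s:prop}). The energy only affects how long we have to wait.

Third, once $a$ is small, the endpoint Strichartz estimate for the radiation closes as a linear inequality, however large the $H^1$ norm is (Section \ref{s:mod}). We split $u$ by the fixed projection onto $\phi_0$, as in Pillet and Wayne \cite{PW}. It was noted in \cite{GNT} that the equation for $z$ then fails to give the convergence of $|z(t)|$. We obtain it from the conservation of mass, a familiar device in asymptotic stability.

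The ingredients have the following origins. The overall plan is that of \cite{DM,T1}. Separating the distant and the recent past in the Duhamel formula goes back to Lin and Strauss \cite{LS} and Ginibre and Velo \cite{GV}. The kernel $k$ appears in \cite[\S7]{N}, in an estimate for the remainder of the profile decomposition. Visciglia \cite{Vi} combined Morawetz estimates with solutions starting from weak limits, and Tao \cite{T2} used virial inequalities to bound the non-radiating part independently of the energy, for defocusing equations with a potential in high dimensions. The Strichartz argument in the third step is adapted from \cite{GNT}. Sections \ref{s:sw} and \ref{s:bup} are shortened versions of the variational argument of \cite[\S2]{N} and of the blow-up argument of Ogawa and Tsutsumi \cite{OT}. As in \cite{DM}, we deal with one solution at a time. Thus we do not prove the space-time bounds uniform in the solution that are obtained in \cite[\S8]{N}; they are not part of Theorem \ref{main}.

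\subsection{Notation}
We write $r=|x|$, $\|\cdot\|_p$ for the $L^p(\R^3)$ norm, and $X_r$ for the radial functions in a space $X$. Put
\[
 (f|g):=\int_{\R^3}f\bar g\,dx,\qquad \LR{f|g}:=\re(f|g),\qquad P_cf:=f-(f|\phi_0)\phi_0.
\]
\emph{The constants $C_0,C_1$ and those implicit in $\lec$ depend only on $V$.} Throughout, $0<\mu\le\mu_\star$, and $\mu_\star$ is decreased finitely many times, depending only on $V$. The case of zero mass is trivial.

\subsection{Assumptions on $V$}\label{ss:V}
Let $L^\I_0$ consist of the $f\in L^\I$ such that $\|f\|_{L^\I(r>R)}\to0$ as $R\to\I$. We assume:
\begin{enumerate}
\item[(i)] $V$ is real and radial.
\item[(ii)] $V,\ x\na V,\ x^2\na^2V\in L^2+L^\I_0$, and $V/|x|\in L^1$.
\item[(iii)] $H$ has exactly one eigenvalue on $L^2_r$, and it is negative.
\item[(iv)] For some $\pp>6$, the wave operator $W=\lim_{t\to\I}e^{itH}e^{it\De}$ and $W^*$ are bounded on $L^\pp$ and on $W^{1,\pp}$.
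\end{enumerate}
By (ii), \eqref{NLS} is locally well-posed in $H^1_r$. The mass and the energy are conserved, $H^2$ regularity persists, and $\|\na u(t)\|_2\to\I$ at a finite end of the lifespan \cite[Chapters 4, 5]{Caz}. We also recall from \cite[\S1.7]{Caz} that the embedding $H^1_r\subset L^4$ is compact, and that
\begin{equation}\label{radSob}
 r^2|\fy(x)|^2\lec\|\fy\|_2\|\na\fy\|_2\qquad(\fy\in H^1_r).
\end{equation}
Assumption (iv) transfers the free estimates to $H$. We need the following, checked in Appendix \ref{app}.

\begin{lem}\label{lem:lin}
The group $e^{itH}$ is uniformly bounded on $H^1$. For radial $f$,
\begin{equation}\label{disp}
 \|e^{itH}P_cf\|_q\lec|t|^{-3(1/2-1/q)}\|f\|_{q'}\qquad(q=4,\pp).
\end{equation}
For $\psi\in H^1_r$ and radial $F$, on any interval starting at $T$,
\begin{multline}\label{Stz}
 \Big\|e^{i(t-T)H}P_c\psi-i\int_T^te^{i(t-s)H}P_cF(s)ds\Big\|_{L^\I_tH^1\cap L^2_tW^{1,6}}\\
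 \lec\|\psi\|_{H^1}+\|F\|_{L^2_tW^{1,6/5}}.
\end{multline}
For each $\psi\in H^1_r$ there is $\psi_+\in H^1_r$ such that, as $t\to\I$,
\begin{equation}\label{free}
 \|e^{itH}P_c\psi-e^{-it\De}\psi_+\|_{H^1}\to0,\qquad\|e^{itH}P_c\psi\|_4\to0.
\end{equation}
\end{lem}

\section{Standing waves}\label{s:sw}
\subsection{Energy functionals}
For $j=0,1,2$, put $V_j:=(r\p_r)^jV$ and
\[
 A(\fy):=\|\na\fy\|_2^2,\qquad B(\fy):=\|\fy\|_4^4,\qquad \bV_j(\fy):=\frac12\int V_j|\fy|^2dx.
\]
In this notation,
\begin{equation}\label{funct}
\begin{gathered}
 \bE=\tfrac12A-\tfrac\sg4B+\bV_0,\qquad \bK_2=A-\tfrac{3\sg}4B-\bV_1,\\
 \bI:=\bE-\tfrac12\bK_2=\tfrac\sg8B+\bV_0+\tfrac12\bV_1,\qquad
 3\bE-\bK_2=\tfrac12A+3\bV_0+\bV_1.
\end{gathered}
\end{equation}
Each $V_j$ is the sum of an $L^2$ function and an arbitrarily small $L^\I$ function. Since $H^1_r\subset L^4$ is compact, $B$, $\bV_j$ and $\bI$ are continuous along weakly convergent sequences in $H^1_r$.

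On the set $\bM\le\mu$, the Gagliardo-Nirenberg and H\"older inequalities give
\begin{equation}\label{GN}
 B\lec\mu^{1/2}A^{3/2},\qquad |\bV_j|\lec\mu+B^{1/2}\lec\mu+\mu^{1/4}A^{3/4}.
\end{equation}
By Young's inequality, we can therefore fix $C_0$ such that, on the same set,
\begin{gather}
 \tfrac14A\le3\bE-\bK_2+C_0\mu,\label{AEK}\\
 A\le(C_0\mu)^{-1}\implies|2\bE-A|+|\bK_2-A|\le\tfrac12A+C_0\mu.\label{mid}
\end{gather}

\begin{lem}[Small mass dichotomy]\label{lem:dich}
If $\fy\in H^1_r$, $\bM(\fy)\le\mu$ and $\bK_2(\fy)\le0$, then one of the following holds at $\fy$.
\begin{enumerate}
\item[(a)] $A\le2C_0\mu$.
\item[(b)] $\sg=+$, $\ (C_0\mu)^{-1}<A\le B$, and $|\bV_j|\le B/100$ for $j=0,1,2$.
\end{enumerate}
\end{lem}
\begin{proof}
If $A\le(C_0\mu)^{-1}$, then \eqref{mid} gives (a). Otherwise $|\bV_1|\le A/4$ by \eqref{GN}, so $\bK_2\le0$ implies $A\le\sg B$. Thus $\sg=+$, and $|\bV_j|\lec\mu+B^{1/2}\lec\mu^{1/2}B$.
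\end{proof}

Since $\mu_\star$ is small, $A,B<1$ in case (a), while $A,B>1$ in case (b). Hence the functions in case (b) form the set
\begin{equation}\label{defK}
 \cK_\mu:=\{\fy\in H^1_r\mid\bM(\fy)\le\mu,\ \bK_2(\fy)\le0,\ B(\fy)\ge1\},
\end{equation}
which is weakly sequentially closed. We will work with the threshold
\begin{equation}\label{defm}
 m(\mu):=\inf\{\bI(\fy)\mid\fy\in\cK_\mu\}.
\end{equation}
For $\sg=-$ we have $\cK_\mu=\emptyset$ and $m(\mu)=\I$.

\subsection{Small solitons}\label{ss:small}
The branch $\Phi$ is constructed by a contraction argument in \cite[Lemma 2.1 and Appendix]{GNT}. That result applies whenever $V\in L^2+L^\I_0$ and $e_0<0$ is a simple eigenvalue. It gives a disk $D_b$ centered at $0$ and a $C^1$ map
\[
 (\Phi,\Om):D_b\to(H^2\cap W^{1,1})\times\R
\]
such that $(\Phi[z],\Om[z])$ solves \eqref{sNLS}, $\Phi[e^{i\te}z]=e^{i\te}\Phi[z]$, $\Phi[|z|]$ is real, and
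\begin{equation}\label{Phi}
\begin{gathered}
 \Phi[z]=z\phi_0+\ga[z],\qquad(\ga[z]|\phi_0)=0,\\
 \ga[z]=o(|z|^2),\quad D\ga[z]=o(|z|)\quad\text{in }H^2\cap W^{1,1}.
\end{gathered}
\end{equation}
Here $D$ is the real derivative on $\C\simeq\R^2$. The uniqueness in the same lemma makes $\Phi[z]$ radial. Note that $H^2\cap W^{1,1}\subset W^{1,q}$ for $1\le q\le6$.

For small $|z|$, it follows from \eqref{Phi} that $\bM(\Phi[z])=(|z|^2+\|\ga[z]\|_2^2)/2$ is a continuous and strictly increasing function of $|z|$, and that $\bE(\Phi[z])=e_0|z|^2/2+o(|z|^2)$. In particular,
\begin{equation}\label{E0}
 \sE_0(\mu)<0.
\end{equation}

\subsection{The first excited energy}
\begin{prop}\label{prop:E1}
We have $m(\mu)>0$ and $\sE_1(\mu)\le m(\mu)$.
\end{prop}
\begin{proof}
We may assume $\sg=+$. The dilation $\psi_\al(x):=\al^{3/2}\psi(\al x)$ preserves $\bM$, and for $j=0,1$,
\[
 A(\psi_\al)=\al^2A(\psi),\quad B(\psi_\al)=\al^3B(\psi),\quad\al\p_\al\bV_j(\psi_\al)=-\bV_{j+1}(\psi_\al).
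\]
Hence $\bE(\psi_\al)$ and $\bK_2(\psi_\al)$ are $C^1$ functions of $(\al,\psi)\in(0,\I)\times H^1_r$, and $\al\p_\al\bE(\psi_\al)=\bK_2(\psi_\al)$. If $\bM(\psi)=\mu$, then $\psi_\al\in\cK_\mu$ for large $\al$ by \eqref{GN}, so $\cK_\mu\ne\emptyset$. On $\cK_\mu$ we have $\bI\ge B/10\ge A/10$ by (b). Therefore a minimizing sequence is bounded in $H^1_r$, and a weak limit $\fy\in\cK_\mu$ satisfies $\bI(\fy)=m(\mu)>0$. In view of \eqref{E0}, it suffices to show that $\fy$ is a soliton with mass $\mu$ and energy $m(\mu)$. The three displayed signs below come from (b).

First, $\bK_2(\fy)=0$, so that $\bE(\fy)=m(\mu)$. Otherwise $\te\fy\in\cK_\mu$ for $\te<1$ close to $1$, and minimality contradicts
\[
 \p_\te\bI(\te\fy)|_{\te=1}=(\tfrac12B+2\bV_0+\bV_1)(\fy)>0.
\]
Next, using $\bK_2(\fy)=0$ to eliminate $A$, we find
\[
 \p_\al\bK_2(\fy_\al)|_{\al=1}=(-\tfrac34B+2\bV_1+\bV_2)(\fy)<0.
\]
The implicit function theorem gives a $C^1$ function $\al(\psi)$ near $\fy$, with $\al(\fy)=1$ and $\bK_2(\psi_{\al(\psi)})=0$. If $\psi$ is close to $\fy$ and $\bM(\psi)\le\mu$, then $\psi_{\al(\psi)}\in\cK_\mu$. Thus $\fy$ is a local minimizer of $J(\psi):=\bE(\psi_{\al(\psi)})=\bI(\psi_{\al(\psi)})$ on $\{\bM\le\mu\}$. By the chain rule, $J'(\fy)=\bE'(\fy)+\bK_2(\fy)\al'(\fy)=\bE'(\fy)$. Since
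\[
 \LR{\bE'(\fy)|\fy}=(-\tfrac14B+2\bV_0+\bV_1)(\fy)<0,
\]
the minimum is not an interior one. Hence $\bM(\fy)=\mu$, and $\bE'(\fy)+\om\fy=0$ for a Lagrange multiplier $\om\in\R$. This is \eqref{sNLS}.
\end{proof}

\section{Blow-up below the excited energy}\label{s:bup}
By Proposition \ref{prop:E1}, it is enough to study maximal solutions with
\begin{equation}\label{below}
 \bM(u)=\mu,\qquad\bE(u)<m(\mu).
\end{equation}

\begin{lem}\label{lem:inv}
Assume \eqref{below}. Then \eqref{bup} is equivalent to $u(t)\in\cK_\mu$, and it holds either at all times or at none. In the latter case, $u$ is global and bounded in $H^1$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:dich}, \eqref{bup} implies $u(t)\in\cK_\mu$. Conversely, if $u(t)\in\cK_\mu$, then $\sg=+$, $A(u(t))>1$ and
\begin{equation}\label{gap}
 \bK_2(u(t))=2\bE(u)-2\bI(u(t))\le2\bE(u)-2m(\mu)<0.
\end{equation}
So the set of such $t$ is both open and closed in the lifespan. If it is empty, then at each time either $\bK_2(u(t))>0$, and \eqref{AEK} bounds $A(u(t))$, or else $u(t)$ is in case (a).
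\end{proof}

Fix a smooth $f$ on $[0,\I)$ with $0\le f'\le1$, equal to $r$ for $r\le1$ and constant for $r\ge2$. For $R\ge1$, put
\begin{equation}\label{defZ}
 f_R(r):=Rf(r/R),\qquad Z_R(t):=\LR{f_Ru|iu_r}.
\end{equation}
Then $|Z_R|\lec R\|u\|_2\|\na u\|_2$.

\begin{lem}\label{lem:vir}
For every solution $u$ in $H^1_r$ with $\bM(u)\le1$,
\begin{equation}\label{vir}
 \tfrac12\dot Z_R=\int f_R'|\na u|^2dx-\tfrac{3\sg}4B(u)-\bV_1(u)+\rho_R,\qquad|\rho_R|\le\e_R(1+A(u)),
\end{equation}
where $\e_R$ is independent of $u$ and $t$, and $\e_R\to0$ as $R\to\I$.
\end{lem}
\begin{proof}
Let $g_R:=f_R'+2f_R/r$. For $H^2$ solutions, the equation and integration by parts yield the usual localized virial identity
\begin{align*}
 \tfrac12\dot Z_R&=\LR{Hu-\sg|u|^2u\,|\,f_Ru_r+g_Ru/2}\\
 &=\int f_R'|\na u|^2-\tfrac14|u|^2\De g_R-\tfrac\sg4g_R|u|^4-\tfrac12(f_R/r)V_1|u|^2\,dx.
\end{align*}
Its time integral extends to $H^1$ solutions by continuous dependence, and the last line is continuous in $t$. For $r\le R$ we have $g_R=3$ and $f_R/r=1$. Everywhere, $0\le g_R\le3$, $0\le f_R/r\le1$ and $|\De g_R|\lec R^{-2}$. Hence
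\[
 |\rho_R|\lec\int_{r>R}(R^{-2}+|V_1|)|u|^2+|u|^4\,dx.
\]
By \eqref{radSob}, $\|u\|_{L^4(r>R)}^4\lec R^{-2}\|\na u\|_2$. The claim follows since $V_1\in L^2+L^\I_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (I)]
Assume \eqref{below} and \eqref{bup}. A convex combination of \eqref{gap} and \eqref{AEK} gives $\bK_2(u(t))\le-c(1+A(u(t)))$, with $c>0$ independent of $t$. Fix $R$ with $\e_R\le c/2$. Since $f_R'\le1$, \eqref{vir} implies
\[
 \dot Z_R\le-c(1+A(u))\le-c'(1+Z_R^2)
\]
for some $c'>0$. Thus $\p_t\arctan Z_R\le-c'$, and the lifespan has length at most $\pi/c'$. Therefore $A(u(t))\to\I$ at both ends. The same is true of $\|u(t)\|_\I$, because $A(u)\le B(u)\le2\mu\|u\|_\I^2$ by (b).
\end{proof}

\section{Modulation around the ground state}\label{s:mod}
The following criterion makes no assumption on the size of $\na u$.

\begin{prop}\label{prop:mod}
There is $\e_0>0$, depending only on $V$, with the following property. Let $u\in C([T,\I);H^1_r)$ solve \eqref{NLS}, with
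\[
 \|u(t)\|_2+\|u(t)\|_4\le\e_0\qquad(t\ge T).
\]
Put $z(t):=(u(t)|\phi_0)$ and $\eta:=u-\Phi[z]$. Then $z$ is $C^1$. As $t\to\I$, $|z(t)|$ converges, $\|\eta(t)\|_4\to0$, and $\|\eta(t)-e^{-it\De}u_+\|_{H^1}\to0$ for some $u_+\in H^1_r$.
\end{prop}
\begin{proof}
We have $|z|\le\e_0$, and $z$ is $C^1$ because $u\in C^1_tH^{-1}$. By \eqref{Phi}, $\eta=P_c\eta$. Gauge covariance gives $D\Phi[z](iz)=i\Phi[z]$, so \eqref{NLS} and \eqref{sNLS} yield
\[
 i\dot\eta+H\eta=F:=N-iD\Phi[z]\zeta,
\]
where $\zeta:=\dot z+i\Om[z]z$ and, writing $\Phi=\Phi[z]$,
\[
 N:=\sg(|u|^2u-|\Phi|^2\Phi).
\]
The left side is orthogonal to $\phi_0$, and $(D\Phi[z]\zeta|\phi_0)=\zeta$. Hence $i\zeta=(N|\phi_0)$, and so $\|F\|_{W^{1,6/5}}\lec\|N\|_{W^{1,6/5}}$ by \eqref{Phi}. Pointwise,
\[
 |N|\lec(|u|+|\Phi|)^2|\eta|,\qquad|\na N|\lec|u|^2|\na\eta|+(|u|+|\Phi|)|\na\Phi||\eta|.
\]
H\"older's inequality with $\frac56=\frac13+\frac13+\frac16$ gives
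\begin{equation}\label{Fest}
 \|F\|_{W^{1,6/5}}\lec(\|u\|_3+\|\Phi\|_{W^{1,3}})^2\|\eta\|_{W^{1,6}}\lec\e_0^2\|\eta\|_{W^{1,6}}.
\end{equation}
We also have the crude bound $\|N\|_{W^{1,6/5}}\lec\|u\|_{H^1}^3+\|\Phi\|_{H^1}^3$, so \eqref{Stz} shows that $\eta\in L^2_tW^{1,6}$ on each bounded interval $[T,T']$. On that interval, \eqref{Stz} and \eqref{Fest} give
\[
 \|\eta\|_{L^2_tW^{1,6}}\lec\|\eta(T)\|_{H^1}+\e_0^2\|\eta\|_{L^2_tW^{1,6}}.
\]
For small $\e_0$ we absorb the last term and let $T'\to\I$. Then \eqref{Fest} gives $F\in L^2(T,\I;W^{1,6/5})$. By \eqref{Stz} again, $e^{-itH}\eta(t)$ is Cauchy in $P_cH^1_r$ as $t\to\I$. Applying \eqref{free} to its limit proves both assertions on $\eta$.

Finally, $\bM(\eta(t))\to\bM(u_+)$ and $|\LR{\Phi|\eta}|\le\|\Phi\|_{4/3}\|\eta\|_4\to0$. Hence
\[
 \bM(\Phi[z(t)])=\bM(u)-\bM(\eta(t))-\LR{\Phi[z(t)]|\eta(t)}\to\bM(u)-\bM(u_+).
\]
The left side is a continuous and strictly increasing function of $|z(t)|$, so $|z(t)|$ converges.
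\end{proof}

\section{Propagation of smallness from a weak limit}\label{s:prop}
This section contains the main step: one small weak limit is enough to reach the hypothesis of Proposition \ref{prop:mod}.

\begin{prop}\label{prop:key}
Let $u\in C([0,\I);H^1_r)$ be a solution of \eqref{NLS}, bounded in $H^1$, with $\bM(u)=\mu$. Suppose that $u(t_n)\weakto\fy$ in $H^1$ for some $t_n\to\I$, and that $A(\fy)\le2C_0\mu$. Then
\[
 a(t):=\|u(t)\|_2+\|u(t)\|_4\lec\sqrt\mu\qquad\text{for all large }t.
\]
\end{prop}
\begin{proof}
\emph{Step 1: the limit solution is small.} Let $v$ solve \eqref{NLS} with $v(0)=\fy$. Then $\bM(v)\le\mu$, and $2\bE(v)\le4C_0\mu$ by \eqref{mid}. As long as $A(v(t))\le1$, \eqref{mid} gives $A(v(t))\le10C_0\mu<1$. By continuity, $v$ is global and
\begin{equation}\label{vsmall}
 \|v(t)\|_4\lec\|v(t)\|_{H^1}\lec\sqrt\mu\qquad(t\ge0).
\end{equation}

\emph{Step 2: convergence to $v$.} We claim that
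\begin{equation}\label{conv}
 h(t):=\limsup_{n\to\I}\|u(t_n+t)-v(t)\|_4=0\qquad(t\ge0).
\end{equation}
For each $t$, $e^{itH}(u(t_n)-\fy)$ tends to $0$ weakly in $H^1_r$, hence in $L^4$. By \eqref{disp}, $\|e^{itH}f\|_4\lec(1+t^{-3/4})\|f\|_{4/3}$ for radial $f$. Subtract the Duhamel formulas for $u(t_n+\cdot)$ and $v$. Since $u$ and $v$ are bounded in $L^4$, Fatou's lemma gives
\[
 h(t)\le C_u\int_0^t\big(1+(t-s)^{-3/4}\big)h(s)ds,
\]
where $C_u$ depends on $u$. Choose $\tau>0$ with $C_u(\tau+4\tau^{1/4})<1$. As $h$ is bounded, it vanishes on $[0,\tau]$, then on $[\tau,2\tau]$, and so on.

\emph{Step 3: an integral inequality.} Put
\[
 k(t):=\min(t^{-3/4},t^{-3/2+3/\pp}).
\]
This function is decreasing, and it is integrable on $(0,\I)$ because $\pp>6$. Since $2\le3\pp'\le4$, the norms of $|u|^2u$ in $L^{4/3}$ and in $L^{\pp'}$ are at most $a^3$. We apply \eqref{disp} to
\[
 u(t)=(u(t)|\phi_0)\phi_0+e^{itH}P_cu(0)-i\sg\int_0^te^{i(t-s)H}P_c(|u|^2u)(s)ds,
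\]
with $q=4$ for $t-s\le1$ and $q=\pp$ for $t-s>1$. This gives
\[
 \|u(t)\|_{L^4+L^\pp}\lec\sqrt\mu+\|e^{itH}P_cu(0)\|_4+\int_0^tk(t-s)a(s)^3ds.
\]
Moreover, $\|u\|_4\le\|u\|_2+\|u\|_{L^4+L^\pp}$. Indeed, if $u=u_1+u_2$ and $w:=\min(|u|,|u_2|)$, then $|u|\le|u_1|+w$ and $\|w\|_4\le\|w\|_2+\|w\|_\pp\le\|u\|_2+\|u_2\|_\pp$. Therefore
\begin{equation}\label{volt}
 a(t)\le C_1\Big(\sqrt\mu+\|e^{itH}P_cu(0)\|_4+\int_0^tk(t-s)a(s)^3ds\Big),
\end{equation}
where $C_1$ depends only on $V$.

\emph{Step 4: conclusion.} The function $a$ is bounded and continuous. Fix $L$ so large that $(\sup a)^3\int_L^\I k\le\sqrt\mu/2$. For $T:=t_n+L$ we then have
\[
 \int_0^Tk(T-s)a(s)^3ds\le\frac{\sqrt\mu}2+\int_0^Lk(L-s)a(t_n+s)^3ds.
\]
By \eqref{conv}, dominated convergence and \eqref{vsmall}, the last integral tends as $n\to\I$ to
\[
 \int_0^Lk(L-s)\big(\sqrt{2\mu}+\|v(s)\|_4\big)^3ds\lec\mu^{3/2}.
\]
The constant here is independent of $u$ and $L$, so the limit is less than $\sqrt\mu/2$ if $\mu_\star$ is small. Using also \eqref{free}, we can fix $n$ such that
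\[
 \int_0^Tk(T-s)a(s)^3ds\le\sqrt\mu,\qquad\sup_{t\ge T}\|e^{itH}P_cu(0)\|_4\le\sqrt\mu.
\]
Since $k$ is decreasing, \eqref{volt} now implies
\[
 a(t)\le3C_1\sqrt\mu+C_1\int_T^tk(t-s)a(s)^3ds\qquad(t\ge T).
\]
In particular $a(T)\le3C_1\sqrt\mu$. We may assume $64C_1^3\|k\|_{L^1}\mu_\star<1$. At a first time $t>T$ with $a(t)=4C_1\sqrt\mu$, the right side would be less than $4C_1\sqrt\mu$. So there is no such time, and $a(t)<4C_1\sqrt\mu$ for all $t\ge T$.
\end{proof}

\section{Scattering below the excited energy}\label{s:scat}
\begin{proof}[Proof of Theorem \ref{main} (II)]
Assume \eqref{below}, and that \eqref{bup} fails. By Lemma \ref{lem:inv}, $u$ is global, bounded in $H^1$, and never in $\cK_\mu$.

For each integer $n\ge1$, the function $Z_n$ in \eqref{defZ} is bounded on $\R$. Hence there is $t_n\ge n$ with $\dot Z_n(t_n)\le1/n$. By \eqref{vir} and $f_n'\ge0$,
\[
 \limsup_{n\to\I}\Big(\int_{r<n}|\na u(t_n)|^2dx-\tfrac{3\sg}4B(u(t_n))-\bV_1(u(t_n))\Big)\le0.
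\]
Along a subsequence, $u(t_n)\weakto\fy$ in $H^1_r$, and then $1_{r<n}\na u(t_n)\weakto\na\fy$ in $L^2$. The weak continuity of $B$ and $\bV_1$ gives
\[
 \bK_2(\fy)\le0,\qquad\bM(\fy)\le\mu.
\]

Suppose that $\fy\in\cK_\mu$. Then $B(\fy)>1$, so $B(u(t_n))>1$ for large $n$. As $u(t_n)\notin\cK_\mu$, this forces $\bK_2(u(t_n))>0$, that is, $\bI(u(t_n))<\bE(u)$. Hence
\[
 m(\mu)\le\bI(\fy)=\lim_{n\to\I}\bI(u(t_n))\le\bE(u),
\]
contrary to \eqref{below}. So $\fy$ is in case (a) of Lemma \ref{lem:dich}.

By Proposition \ref{prop:key} and the smallness of $\mu_\star$, we have $\|u(t)\|_2+\|u(t)\|_4\le\e_0$ for large $t$. Proposition \ref{prop:mod} gives \eqref{scat} and the convergence of $|z(t)|$ as $t\to\I$, for $z:=(u|\phi_0)\in C^1(\R;D_b)$. For $t\to-\I$, apply this to the solution $\bar u(-t)$, and use $\Phi[\bar z]=\overline{\Phi[z]}$.

It remains to see that $\Phi[z(t)]\in\Soli_0$. Let $\psi\in\Soli$ have mass $\mu$ and energy less than $m(\mu)$. The solution $e^{-it\om}\psi$ is global, so by Section \ref{s:bup} it does not satisfy \eqref{bup}, and the above argument applies to it. For this solution $\|\eta(t)\|_4=\|\psi-\Phi[(\psi|\phi_0)]\|_4$ is constant, and therefore zero. Thus $\psi$ lies on the small branch, where the mass determines the soliton up to a phase, and the energy is negative. It follows that $\Phi[z]\in\Soli_0$ for all small $|z|$. Since $|z(t)|^2\le2\mu_\star$, a last reduction of $\mu_\star$ completes the proof.
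\end{proof}

\appendix
\section{Linear estimates}\label{app}
Here we prove Lemma \ref{lem:lin}, by Yajima's method \cite{Y}. On radial functions, $H$ is unitarily equivalent to the Dirichlet operator $-\p_r^2+V$ on the half line, and $\int_0^\I r|V|dr<\I$ by (ii). Under this condition, it is classical that the wave operators are complete and that there is no singular continuous spectrum; see \cite[Theorem XI.31]{RS} and \cite[Chapter 4]{Yaf}. (The latter fact is also part of the setting of \cite{N}.) Together with (iii), this gives
\begin{equation}\label{inter}
 e^{itH}P_c=We^{-it\De}W^*\quad\text{on }L^2_r.
\end{equation}

For a large constant $c$ we have $\|(H+c)^{j/2}f\|_2\sim\|f\|_{H^j}$, $j=1,2$. Since $W$ intertwines $H$ and $-\De$, the operators $e^{itH}$, $W$ and $W^*$ are bounded on $H^1$ and $H^2$, uniformly in $t$. By (iv), duality and interpolation, $W$ and $W^*$ are bounded on $L^q$ for $\pp'\le q\le\pp$, and $W$ is bounded on $W^{1,6}$. For $f\in C_0^\I$, the condition $V\in L^2+L^\I$ gives
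\[
 \|\De W^*f\|_{6/5}=\|W^*Hf\|_{6/5}\lec\|\De f\|_{6/5}+\|f\|_3+\|f\|_{6/5}\lec\|f\|_{W^{2,6/5}}.
\]
So $W^*$ is bounded on $W^{2,6/5}$, and by interpolation on $W^{1,6/5}$.

The estimates \eqref{disp} and \eqref{Stz} hold with $e^{-it\De}$ in place of $e^{itH}P_c$, the second being the endpoint estimate of Keel and Tao \cite{KT}. The above bounds and \eqref{inter} transfer them to $H$. The $L^4$ decay in \eqref{free} follows from \eqref{disp} by density.

Finally, let $\psi_+:=\overline{W^*\bar\psi}$. By the definition of $W$ and $WW^*\bar\psi=P_c\bar\psi$,
\[
 \|e^{itH}P_c\psi-e^{-it\De}\psi_+\|_2=\|P_c\bar\psi-e^{itH}e^{it\De}W^*\bar\psi\|_2\to0\qquad(t\to\I).
\]
If $\psi\in H^2_r$, the difference on the left is bounded in $H^2$, so it tends to $0$ in $H^1$. Density extends this to $\psi\in H^1_r$. \qed

\section{Table of notation}
\begin{center}\small
\begin{tabular}{l|l|l}
\hline
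symbols & description & defined in\\
\hline
$\bM$, $\bE$, $\bK_2$ & mass, energy, virial functional & Section 1.2\\
$\Soli$, $\Soli_0$, $\sE_0$, $\sE_1$ & solitons and their energy levels & Section 1.2\\
$W$, $\pp$ & wave operator and its exponent & Section \ref{ss:V}\\
$A$, $B$, $\bV_j$, $\bI$ & auxiliary functionals & Section 2.1\\
$\cK_\mu$, $m(\mu)$ & large part of $\{\bK_2\le0\}$, threshold & \eqref{defK}, \eqref{defm}\\
$\Phi$, $\Om$, $D_b$ & branch of small solitons & Section \ref{ss:small}\\
$f_R$, $Z_R$ & localized virial & \eqref{defZ}\\
$a$, $k$ & size in $L^2\cap L^4$, decay kernel & Section \ref{s:prop}\\
\hline
\end{tabular}
\end{center}

\end{document}
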